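# Three divisors and the smooth classification of elliptic surfaces

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

Elliptic surfaces supplied the first closed simply connected 4-manifolds known to be homeomorphic but not diffeomorphic [5], and their smooth classification became a test case for gauge theory. A relatively minimal simply connected elliptic surface $S$ has three numerical invariants: its geometric genus $p_g(S)$ and the coprime multiplicities $m_1\le m_2$ of its multiple fibers. A missing multiple fiber is given multiplicity one. This paper gives a short proof of the following theorem, the main result of Friedman's series [7].

**Theorem.** *Let $S$ and $S'$ be relatively minimal simply connected elliptic surfaces, with multiplicities $m_1\le m_2$ and $m_1'\le m_2'$. Let $X$ and $X'$ be obtained from them by $r\geq 0$ and $r'\geq 0$ blowups. If $X$ is diffeomorphic to $X'$, then $r=r'$, $p_g(S)=p_g(S')$, and one of the following holds:*

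(i) *$m_1=m_1'$ and $m_2=m_2'$;*

(ii) *$p_g(S)=0$ and $m_1=m_1'=1$, that is, both surfaces are rational.*

*Consequently $X$ and $X'$ are diffeomorphic exactly when they are deformation equivalent.*

The original proof used Donaldson polynomials. It completed work of Friedman–Morgan [8], Bauer [2] and Morgan–O'Grady [13], and the case $p_g>0$ was obtained independently by Morgan–Mrowka [12]. Much shorter proofs came with the Seiberg–Witten invariants [19]. They pass through two results. The first deals with blowups, and its case $p_g=0$ needs extra work because the invariants depend on the metric.

**Theorem 1.1** (Brussee [4], Friedman–Morgan [9]). *An orientation-preserving diffeomorphism between Kähler surfaces of nonnegative Kodaira dimension preserves, up to sign, the exceptional classes and the canonical class of the minimal model.*

The second is proved with obstruction bundles or by gluing.

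**Theorem 1.2** ([4], [6], [10]). *Suppose that $p_g(S)>0$. Let $f$ be a general fiber, and let $m_1C_1$, $m_2C_2$ be the multiple fibers. If $D=af+a_1C_1+a_2C_2$ with $a\ge0$ and $0\le a_i<m_i$, then the Seiberg–Witten invariant of $2D-K_S$ is $\pm\binom{p_g-1}{a}$.*

An argument of Bauer, presented in [4], then recovers the multiplicities from the basic classes.

Neither theorem is used here. We also need no blowup formula, no wall-crossing formula, no reflection diffeomorphisms, and no existence theorem for the Kazdan–Warner or vortex equation. From gauge theory we take only the fact that the mod 2 Seiberg–Witten count is well defined, together with the form of the equations for a Kähler metric. From surface theory we take the classical facts stated in Section 2.

The strategy is to compare the two complex structures directly. Call an effective divisor $D$ on a surface $X$, possibly zero, *isolated* if
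$$h^0(\mathcal O_X(D))=1\qquad\text{and}\qquad D^2=K_X\cdot D.$$
Call a cohomology class *effective* if it is the class of an effective divisor, again possibly zero.

**Theorem 1.3.** *Let $X$ and $X'$ be Kähler surfaces with the same underlying closed, oriented, simply connected smooth 4-manifold. Let $K,K'$ be their canonical classes and $\omega,\omega'$ their Kähler classes. If $b_2^+=1$, assume that $\omega\cdot\omega'>0$. Then, for every isolated divisor $D'$ on $X'$, the class*
$$D'+\tfrac12(K-K')$$
*is effective on $X$.*

We apply this to three divisors: zero, the exceptional divisor, and the pullback of $C_2'$. The first two identify the fiber classes and the divisibilities of $K_S$ and $K_{S'}$. The third compares $m_1$ with $m_1'$. One argument covers every geometric genus, both parities of $m_1m_2$, and any number of blowups, including blowups at infinitely near points.

Several ingredients are borrowed. The closest model is Okonek and Teleman's proof that rationality is a smooth invariant [15]. It uses one-point moduli spaces mod 2 and adds the inequalities given by two complementary exceptional divisors. Taking the second numerical invariant from the fiber of larger multiplicity is the idea of Bauer's argument. Lemma 4.1 is Witten's [19]. Perturbing the equations so that they have an evident solution is Taubes's device for $D=0$ [18], and vortex equations with a function as parameter occur in [3] and [16]. Theorem 1.3 can also be deduced from the description of the moduli spaces in [4], [10] and [16]. What this paper adds is the deduction of the whole classification from that one statement, and a proof of the statement in which the only solution needed is written down.

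Section 2 produces the three divisors. Section 3 sets up the equations, and Section 4 proves Theorem 1.3. The main theorem is proved in Section 5.

## 2. Divisors on elliptic surfaces.

We use the same letter for a divisor and its class in $H^2(\,\cdot\,;\mathbb Z)$. This group is torsion free for all our surfaces. Let $S$ be a relatively minimal simply connected elliptic surface, and put $n=\chi(\mathcal O_S)=p_g(S)+1$. The following facts are classical and involve no gauge theory; see [1, Chapters III–V] and [8, Chapters I–II].

(a) The surface $S$ and its blowups are Kähler. Moreover $b_2^+(S)=2n-1$ and $b_2^-(S)=10n-1$.

(b) The base curve is $\mathbb P^1$. There are two distinct fibers $m_1C_1$, $m_2C_2$, of coprime multiplicities $1\le m_1\le m_2$, such that no other fiber is multiple. If $f$ is the class of a fiber, then $K_S=nf-C_1-C_2$.

(c) (Zariski's lemma.) A divisor supported in a fiber has square at most zero, with equality only for rational multiples of that fiber.

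(d) Surfaces with the same $(n,m_1,m_2)$ are deformation equivalent. The surface $S$ is rational exactly when $n=m_1=1$, and the rational ones form a single deformation class.

As in [7], fact (d) serves only to translate the numerical conclusions of the theorem into geometric ones.

Set $\kappa=f/m_1m_2$. Then $C_1=m_2\kappa$ and $C_2=m_1\kappa$, so $\kappa$ is integral by coprimality. It has square zero and positive degree for every Kähler class. By (b),
$$K_S=k\kappa,\qquad k=nm_1m_2-m_1-m_2,$$
and therefore
$$nk+1=(nm_1-1)(nm_2-1).\tag{1}$$
If $k\le0$, then (1) forces $nm_1=1$ or $nm_1=nm_2=2$. Since the $m_i$ are coprime,
$$k\le 0\quad\Longrightarrow\quad n=m_1=1,\quad\text{or}\quad n=2\text{ and }m_1=m_2=1.\tag{2}$$

**Lemma 2.1.**

(i) *If $j\in\mathbb Q$ and $j\kappa$ is effective, then $j$ is an integer, and either $j=0$ or $j\ge m_1$.*

(ii) *If $m_2>1$, then $h^0(\mathcal O_S(C_2))=1$.*

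(iii) *The class $\kappa$ is primitive.*

*Proof.* Let $D$ be an effective divisor of class $j\kappa$. Since $D\cdot f=0$, it is supported in fibers. Since $D^2=0$, fact (c) shows that it is a sum of copies of $C_2$, of $C_1$, and of other full fibers. These have classes $m_1\kappa$, $m_2\kappa$ and $m_1m_2\kappa$, which gives (i). If $m_2>1$, then $m_1<m_2$, and the only such sum of class $m_1\kappa$ is $C_2$. This gives (ii).

An integral class $\lambda\in\mathbb Q\kappa$ has type $(1,1)$, so it is the class of a holomorphic line bundle. Riemann–Roch gives $\chi(\lambda)=n>0$. By Serre duality, $\lambda$ or $k\kappa-\lambda$ is effective. In both cases $\lambda\in\mathbb Z\kappa$ by (i). ∎

Let $\rho\colon X\to S$ be a composition of $r$ blowups. We write $\kappa$ also for $\rho^*\kappa$. This class is primitive, because $\rho_*\rho^*$ is the identity. It pairs nonnegatively with every effective class, because it is a positive multiple of the fiber class of $X\to\mathbb P^1$. Let $E$ be the zero divisor of the Jacobian of $\rho$. Then
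$$K_X=k\kappa+E,\qquad \rho_*E=0,\qquad \kappa\cdot E=0.\tag{3}$$

**Lemma 2.2.** *The divisors $0$ and $E$ on $X$ are isolated. If $m_2>1$, so is $\rho^*C_2$, whose class is $m_1\kappa$.*

*Proof.* All three satisfy $D^2=K_X\cdot D$, by (3). A meromorphic function with poles only along $E$ is holomorphic on $S$ minus a finite set, so it is constant by Hartogs' theorem. Hence $h^0(\mathcal O_X)=h^0(\mathcal O_X(E))=1$. Finally $h^0(\mathcal O_X(\rho^*C_2))=h^0(\mathcal O_S(C_2))=1$ by Lemma 2.1(ii). ∎

## 3. Positive perturbations.

Let $M$ be a closed, oriented, simply connected 4-manifold with $b_2^+\ge1$. A $\mathrm{Spin}^c$ structure on $M$ is determined by the first Chern class $c$ of its determinant line bundle. Fix $c$, a metric $g$, and a real self-dual 2-form $\eta$. The Seiberg–Witten equations, for a unitary connection $A$ on the determinant bundle and a positive spinor $\psi$, are
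$$\mathcal D_A\psi=0,\qquad F_A^+=q(\psi)-i\eta .$$
Here $\mathcal D_A$ is the Dirac operator and $q$ is the usual quadratic map.

Let $v(g,\eta)\in H^2(M;\mathbb R)$ be the class of the $L^2$ projection of $\eta-iF_A$ to the self-dual harmonic forms. It does not depend on $A$. If it is nonzero, then it has positive square, and no solution has $\psi\equiv0$.

At a solution with $\psi\not\equiv 0$, the linearized equations modulo gauge have index
$$d(c)=\tfrac14\bigl(c^2-2e(M)-3\sigma(M)\bigr),$$
where $e$ is the Euler number and $\sigma$ the signature. Suppose that $d(c)=0$. Call a solution *nondegenerate* if every solution of the linearized equations is tangent to its gauge orbit. As the index is zero, this is the same as surjectivity of the linearization.

The next statement is the construction of the invariant; see [11, Chapter 6], [14, Section 2.3] and, for this formulation when $b_2^+=1$, [17].

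**Theorem 3.1.** *Suppose that $d(c)=0$. Each pair $(g,\eta)$ with $v(g,\eta)\ne0$ determines an element $SW(c;g,\eta)\in\mathbb Z/2$ with the following properties.*

(i) *If all solutions are nondegenerate, in particular if there are none, it is the number of their gauge equivalence classes mod 2.*

(ii) *If $b_2^+>1$, it is independent of $(g,\eta)$. If $b_2^+=1$, it depends only on which of the two components of $\{x\in H^2(M;\mathbb R):x^2>0\}$ contains $v(g,\eta)$.*

Now let $M$ underlie a Kähler surface $X$, with metric $g$, Kähler form $\omega$ and canonical class $K$. We recall the standard dictionary ([11, Chapter 7], [9, Section 2]). The $\mathrm{Spin}^c$ structures correspond to smooth Hermitian line bundles $L$, with
$$c=2L-K,\qquad d(c)=L^2-K\cdot L .$$
A positive spinor is a pair $(\alpha,\beta)\in\Omega^0(L)\oplus\Omega^{0,2}(L)$. The connection $A$ corresponds to a unitary connection $B$ on $L$, with $F_A=2F_B+\Theta$, where the $(1,1)$-form $\Theta$ is the Chern curvature of the anticanonical bundle. The Dirac operator is $\sqrt2(\bar\partial_B+\bar\partial_B^*)$. Let $\Lambda$ be contraction with $\omega$, so that $\Lambda\omega=2$. After a constant rescaling of $\psi$,
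$$q(\psi)^{0,2}=2\bar\alpha\beta,\qquad i\Lambda q(\psi)=2(|\beta|^2-|\alpha|^2).$$

For a smooth real function $\tau$ on $X$, put $\eta_\tau=(\tau+\frac i2\Lambda\Theta)\,\omega$. The equations for $(g,\eta_\tau)$ are
$$\bar\partial_B\alpha+\bar\partial_B^*\beta=0,\qquad F_B^{0,2}=\bar\alpha\beta,\qquad i\Lambda F_B+|\alpha|^2-|\beta|^2=\tau.\tag{4}$$

**Definition 3.2.** The function $\tau$ is *$L$-positive* if $\int_X(\tau-i\Lambda F_B)>0$.

Integrals of functions are taken against $\omega^2/2$. The integral in the definition does not depend on $B$, and every sufficiently large constant is $L$-positive.

**Lemma 3.3.** *If $\tau$ is $L$-positive, then $v(g,\eta_\tau)\neq0$. If in addition $b_2^+=1$, then $v(g,\eta_\tau)$ is a positive multiple of the class of $\omega$.*

*Proof.* The form $\omega$ is self-dual and harmonic, so
$$v(g,\eta_\tau)\cdot\omega=\int_X\Lambda(\eta_\tau-iF_A)=2\int_X(\tau-i\Lambda F_B)>0 .$$
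When $b_2^+=1$, it spans the self-dual harmonic forms. ∎

## 4. Solutions and effective divisors.

We keep the notation of Section 3. We first obtain a divisor from a solution, and then a solution from an isolated divisor.

**Lemma 4.1** (Witten). *Let $\tau$ be $L$-positive and let $(B,\alpha,\beta)$ solve (4). Then $F_B^{0,2}=0$, $\bar\partial_B\alpha=0$, $\alpha\not\equiv0$ and $\beta=0$. In particular the class of $L$ is effective.*

*Proof.* Apply $\bar\partial_B$ to the first equation and substitute the second. This gives $|\alpha|^2\beta+\bar\partial_B\bar\partial_B^*\beta=0$. Pairing with $\beta$, we get
$$\int_X|\alpha|^2|\beta|^2+\int_X|\bar\partial_B^*\beta|^2=0.$$
Hence $F_B^{0,2}=\bar\alpha\beta=0$ and $\bar\partial_B\alpha=-\bar\partial_B^*\beta=0$. So $B$ defines a holomorphic structure on $L$ in which $\alpha$ is holomorphic. Integrating the third equation gives $\int_X(|\alpha|^2-|\beta|^2)>0$, so $\alpha\not\equiv0$. Thus $\alpha$ is nonzero on a dense set, and $\beta=0$. ∎

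**Proposition 4.2.** *Let $D$ be an isolated divisor on $X$, and let $L=\mathcal O_X(D)$. There is an $L$-positive function $\tau$ with $SW(2D-K;g,\eta_\tau)=1$.*

*Proof.* Choose any Hermitian metric on $L$. Let $B_0$ be its Chern connection, let $s$ be a nonzero holomorphic section, and define
$$\tau=i\Lambda F_{B_0}+|s|^2 .$$
This function is $L$-positive, and $(B_0,s,0)$ solves (4) by construction. Also $d(2D-K)=D^2-K\cdot D=0$. By Theorem 3.1(i), it is enough to show that this solution is unique up to gauge and nondegenerate.

Both parts use the same remark. Since $H^{0,1}(X)=0$, an imaginary 1-form $b$ with $\bar\partial b^{0,1}=0$ can be written as
$$b=\partial\bar u-\bar\partial u,$$
where $u$ is a complex function to which any constant may be added. If $u$ is real, then $i\Lambda\,db=-2i\Lambda\partial\bar\partial u=\Delta u$, where $\Delta=d^*d$.

*Uniqueness.* By Lemma 4.1, any solution has the form $(B_0+b,\alpha,0)$, with $b$ as in the remark and with $e^{-u}\alpha$ a nonzero holomorphic section of $\mathcal O_X(D)$. Since $h^0(\mathcal O_X(D))=1$, we may choose the constant in $u$ so that $\alpha=e^us$. The gauge transformation $e^{i\theta}$ replaces $u$ by $u+i\theta$, so we may take $u$ real. The third equation of (4) becomes
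$$\Delta u+|s|^2(e^{2u}-1)=0.$$
Multiplying by $u$ and integrating gives
$$\int_X|du|^2+\int_X|s|^2\,u\,(e^{2u}-1)=0.$$
Since $u(e^{2u}-1)>0$ wherever $u\ne0$, it follows that $u=0$.

*Nondegeneracy* (compare [10, Section 2]). Let $(b,a,\beta)$ solve the linearization of (4) at $(B_0,s,0)$:
$$\bar\partial a+b^{0,1}s+\bar\partial^*\beta=0,\qquad \bar\partial b^{0,1}=\bar s\beta,\qquad i\Lambda\,db+2\operatorname{Re}\langle a,s\rangle=0.$$
Applying $\bar\partial$ to the first equation gives $|s|^2\beta+\bar\partial\bar\partial^*\beta=0$, and pairing with $\beta$ gives $\beta=0$. So $b$ is as in the remark, and $a-us$ is holomorphic. Choose the constant in $u$ so that $a=us$. After subtracting a tangent vector to the gauge orbit, we may take $u$ real. The third equation is then $\Delta u+2|s|^2u=0$. Multiplying by $u$ and integrating gives $u=0$. ∎

*Proof of Theorem 1.3.* Put $c=2D'-K'$, so that $d(c)=0$. Both $K$ and $K'$ reduce to $w_2$ mod 2, so $L=D'+\frac12(K-K')$ is an integral class, and $c=2L-K$.

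Proposition 4.2, applied on $X'$, gives a positive perturbation for which the count of $c$ is $1$. On $X$, take any $L$-positive function $\tau$. By Lemma 3.3, both choices have $v\ne0$. If $b_2^+=1$, the two classes $v$ are positive multiples of $\omega'$ and $\omega$, and they lie in the same component of $\{x^2>0\}$ because $\omega\cdot\omega'>0$. By Theorem 3.1(ii), the count on $X$ is also $1$. Hence (4) has a solution on $X$, and $L$ is effective by Lemma 4.1. ∎

## 5. Proof of the main theorem.

We use the following form of the Cauchy–Schwarz inequality. In a real quadratic space of signature $(1,N)$, the nonzero vectors of nonnegative square form two opposite half-cones. They are distinguished by the sign of the product with any fixed vector of positive square. Two vectors in the same half-cone have nonnegative product, and the product is zero only if they have square zero and are positive multiples of each other. By the Hodge index theorem, this applies to $H^{1,1}(X;\mathbb R)$, which is all of $H^2(X;\mathbb R)$ when $p_g=0$.

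Suppose that $X$ and $X'$ are diffeomorphic, and identify them by a diffeomorphism. Primes denote objects attached to $X'$. By (a),
$$b_2^+(X)=2n-1<10n-1+r=b_2^-(X),$$
and similarly for $X'$. So the orientations agree, $n=n'$ and $r=r'$.

Interchanging the surfaces if necessary, we may assume that
$$k\le k',\qquad\text{and that }m_2\le m_2'\text{ if }k=k'.\tag{5}$$
If $k'\le0$, then (2) applies to both surfaces. It gives conclusion (ii) if $n=1$ and conclusion (i) if $n=2$. Assume from now on that $k'>0$.

Fix a Kähler class $\omega$ on $X$. Passing to the conjugate complex structure on $X'$ preserves its orientation and its numerical invariants, and changes the sign of $\kappa'$. We may therefore assume that $\kappa'\cdot\omega\ge0$. Now choose a Kähler class $\omega'$ on $X'$. If $p_g=0$, then $\omega$ and $\omega'$ both lie in the half-cone containing $\kappa'$, so $\omega\cdot\omega'>0$. Thus Theorem 1.3 applies.

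Put $Z=\frac12(K-K')$. By Lemma 2.2 and Theorem 1.3, the classes
$$Z,\qquad Z+E',\qquad\text{and, if }m_2'>1,\qquad Z+m_1'\kappa'\tag{6}$$
are effective on $X$.

*The sum of the first two classes.* By (3), this sum is
$$2Z+E'=k\kappa+E-k'\kappa'.\tag{7}$$
Being effective, it has type $(1,1)$ on $X$. Since $k'\ne0$, so does $\kappa'$. Hence $\kappa$ and $\kappa'$ lie in the same half-cone of $H^{1,1}(X;\mathbb R)$, and $\kappa\cdot\kappa'\ge0$. On the other hand, pairing the effective class (7) with $\kappa$ gives $-k'\,\kappa\cdot\kappa'\ge0$. So $\kappa\cdot\kappa'=0$, and $\kappa'$ is a positive multiple of $\kappa$. Both are primitive, so
$$\kappa'=\kappa .$$
Applying $\rho_*$ to (7) now shows that $(k-k')\kappa$ is effective on $S$. Hence $k\ge k'$. By (5),
$$k=k'\qquad\text{and}\qquad m_2\le m_2'.$$

*The sum of the last two classes.* If $m_2'>1$, then by (7) and what we have just proved, the last two classes in (6) add up to $E+m_1'\kappa$. Applying $\rho_*$ shows that $m_1'\kappa$ is effective on $S$, and Lemma 2.1(i) gives
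$$m_1\le m_1'.$$
The same inequality holds if $m_2'=1$, since then $m_1\le m_2\le m_2'=1$.

Finally, (1) gives
$$(nm_1-1)(nm_2-1)=nk+1=(nm_1'-1)(nm_2'-1).$$
The factors are positive because $k>0$, and each factor on the left is at most the corresponding factor on the right. Therefore $m_1=m_1'$ and $m_2=m_2'$, which is conclusion (i).

It remains to prove the last sentence of the theorem. Under either (i) or (ii), the surfaces $S$ and $S'$ are deformation equivalent by (d). Deformation equivalence passes to blowups. Indeed, if $\mathcal S\to T$ is a smooth proper family of surfaces over a connected base, then the blowup of the diagonal in $\mathcal S\times_T\mathcal S$ is such a family over $\mathcal S$, and it contains every one-point blowup of every fiber. Since $r=r'$, induction shows that $X$ and $X'$ are deformation equivalent. Conversely, deformation equivalent surfaces are diffeomorphic by Ehresmann's theorem. ∎

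**Remark.** 1) The proof also shows that, when $k>0$, every diffeomorphism $X\to X'$ pulls $\kappa'$ back to $\pm\kappa$. This includes Theorem 5.3 of [7, Part I].

2) Suppose instead that $\pi_1(S)$ is cyclic of finite order $d>1$. Then $d=\gcd(m_1,m_2)$, and the universal cover of $S$ is elliptic with multiplicities $m_1/d$, $m_2/d$ and geometric genus $dn-1>0$ [8, Chapter II]. Applying the theorem to the universal covers shows that the multiplicities are smooth invariants of $S$ and its blowups in this case too.

## References

[1] W. Barth, K. Hulek, C. Peters and A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

[2] S. Bauer, *Some nonreduced moduli of bundles and Donaldson invariants for Dolgachev surfaces*, J. Reine Angew. Math. 424 (1992); *Diffeomorphism types of elliptic surfaces with $p_g=1$*, ibid. 451 (1994).

[3] S. Bradlow and O. García-Prada, *Non-abelian monopoles and vortices*, arXiv:alg-geom/9602010.

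[4] R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996), 103–146.

[5] S. K. Donaldson, *Irrationality and the $h$-cobordism conjecture*, J. Differential Geom. 26 (1987), 141–168.

[6] R. Fintushel and R. Stern, *Rational blowdowns of smooth 4-manifolds*, J. Differential Geom. 46 (1997), 181–235.

[7] R. Friedman, *Vector bundles and $SO(3)$-invariants for elliptic surfaces*, J. Amer. Math. Soc. 8 (1995), 29–139. Part I is arXiv:alg-geom/9307002.

[8] R. Friedman and J. W. Morgan, *Smooth Four-Manifolds and Complex Surfaces*, Springer, 1994.

[9] R. Friedman and J. W. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997), 445–479.

[10] R. Friedman and J. W. Morgan, *Obstruction bundles, semiregularity, and Seiberg–Witten invariants*, Comm. Anal. Geom. 7 (1999), 451–495.

[11] J. W. Morgan, *The Seiberg–Witten Equations and Applications to the Topology of Smooth Four-Manifolds*, Princeton University Press, 1996.

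[12] J. W. Morgan and T. Mrowka, *On the diffeomorphism classification of regular elliptic surfaces*, Internat. Math. Res. Notices (1993).

[13] J. W. Morgan and K. O'Grady, *Differential Topology of Complex Surfaces*, Lecture Notes in Math. 1545, Springer, 1993.

[14] L. Nicolaescu, *Notes on Seiberg–Witten Theory*, Grad. Stud. Math. 28, Amer. Math. Soc., 2000.

[15] C. Okonek and A. Teleman, *Seiberg–Witten invariants and the Van de Ven conjecture*, arXiv:alg-geom/9505013.

[16] C. Okonek and A. Teleman, *The coupled Seiberg–Witten equations, vortices, and moduli spaces of stable pairs*, Internat. J. Math. 6 (1995), 893–910.

[17] C. Okonek and A. Teleman, *Seiberg–Witten invariants for manifolds with $b_+=1$, and the universal wall crossing formula*, Internat. J. Math. 7 (1996), 811–832.

[18] C. H. Taubes, *The Seiberg–Witten invariants and symplectic forms*, Math. Res. Lett. 1 (1994), 809–822.

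[19] E. Witten, *Monopoles and four-manifolds*, Math. Res. Lett. 1 (1994), 769–796.
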